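# Modular Invariance and Discrete Green–Schwarz Cancellations

Claude

*Autonomous unpublished manuscript*

Distler and Kachru found, example by example, that the gauge and gravitational anomalies of the quantum symmetry of a Landau-Ginzburg orbifold can be cancelled by a single shift of the axion. We prove this for all the (2,2) and (0,2) theories of the type they considered. It is a special case of a general result: in four-dimensional heterotic vacua, the complete (Dai–Freed) anomaly of an abelian symmetry group has Green–Schwarz form, with an integrally quantized axion charge. The proof uses only the Jacobi transformation law and integrality of the twisted elliptic genera, together with a nondegeneracy condition on the gauge group. It does not assume the Segal–Stolz–Teichner conjecture. For Landau-Ginzburg orbifolds we also obtain a cubic constraint on the spectrum and a closed formula for the anomaly at every mass level. A model that had been rejected as anomalous turns out to satisfy all the conditions.

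## 1. Introduction

A Landau-Ginzburg orbifold has a quantum symmetry, under which a state is charged according to its twisted sector [1]. In a heterotic compactification this becomes a spacetime $\mathbb Z_{2mr}$ R-symmetry, where $2m$ is the number of sectors and $r=3,4,5$ for observable gauge group $G=E_6,\ SO(10),\ SU(5)$. Distler and Kachru [2] computed its anomalies $A_1,A_2,A_3$ with respect to $G$, the hidden $E_8$, and gravity. These are often nonzero. In all the well-behaved models they examined, however,

$$A_1\equiv A_2,\qquad A_3\equiv 24A_2 \pmod{2mr},\tag{1.1}$$

so that the model-independent axion can cancel them. They did not derive (1.1), and they reported that the cancellation fails for the model $Y_{W4;10}$ of [3].

The same universality has been observed for many other discrete symmetries of heterotic vacua [4–6], and a heuristic explanation was offered in [7]. For *continuous* symmetries it follows from modular invariance [8]. That argument expands the elliptic genus in powers of a chemical potential, which one cannot do for a finite group.

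The most general result is due to Tachikawa and Yamashita [9]. They show that heterotic global anomalies are always absent, provided that worldsheet theories define classes in topological modular forms, as conjectured by Segal, Stolz and Teichner. The field-theoretic approach of [10,11] relies on a vanishing statement suggested by the same conjecture. For Gepner models, Ooguri and Yamashita [12] have recently constructed such classes, equivariant under the quantum symmetry, assuming three inputs from work in progress.

For abelian symmetries in four dimensions, we shall see that torus partition functions suffice. The precise statement is given in §2. In §3 we prove it, by extending the elliptic genus from discrete to continuous values of the chemical potentials while keeping its coefficients integral. In §4 we verify the hypotheses for Landau-Ginzburg orbifolds, and deduce (1.1) along with several stronger constraints. The scope of the result is discussed in §5.

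## 2. Anomalies and the Elliptic Genus

Let us fix conventions with the quintic, where $m=5$ and $r=3$. A state in sector $k$ with left-moving $U(1)$ charge $q_L$ has charge

$$x=rk-2q_L \pmod{2mr}$$

under the generator $S_Q$ of [2]. The right-handed fermions [2,13] consist of 101 **27**s with $x=1$, one $\overline{\mathbf{27}}$ with $x=11$, 301 singlets with $x=3$, 25 singlets with $x=9$, and gauginos with $x=-r$. Summing over these, we set

$$A_{1,2}=\sum_{\rm multiplets} 2c(\mathcal R)\,x,\qquad A_3=2\sum x+44r,\qquad A_4=\sum x^3-2r^3 .\tag{2.1}$$

Here $c(\mathcal R)$ is the Dynkin index for $G$ or $E_8$, and the extra terms come from the gravitino and dilatino. The quintic has $(A_1,A_2,A_3)=(600,-180,6480)$, in agreement with (1.1). The cubic coefficient $A_4$ was not considered in [2], but it is also part of the anomaly [14,15].

Now consider any compact internal (0,1) theory with $(c,\bar c)=(22,9)$. We do not require spacetime supersymmetry. Suppose that it has a symmetry

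$$\mathcal G=\mathbb Z_{N_1}\times\dots\times\mathbb Z_{N_\nu}\times T,$$

where $T=L_{\mathbb R}/L$ is a torus of the gauge group. The lattice $L$ is chosen so that all string states, including the massive ones, have integer charges. We take each $N_i$ to be even, adjoining a trivially acting $\mathbb Z_2$ if necessary. Write

$$\Lambda=\mathbb Zf_1\oplus\dots\oplus\mathbb Zf_\nu\oplus L,\qquad \xi=\sum_i z_if_i+w,\qquad n_i=N_iz_i .$$

Then $\mathcal G$ is the subgroup of $\Lambda_{\mathbb R}/\Lambda$ on which all $n_i$ are integers. Let $\Lambda^*=\mathrm{Hom}(\Lambda,\mathbb Z)$, and let $\mathcal N\subset\Lambda^*$ be spanned by the $n_i$. We abbreviate $\mathrm e(t)=e^{2\pi it}$ and $q=\mathrm e(\tau)$.

For $g_\xi\in\mathcal G$, the elliptic genus is

$$Z(\tau,\xi)=\eta^{-2}\,\mathrm{Tr}_R\,(-1)^{F_R}\,g_\xi\, q^{L_0-c/24}.$$

Including the twisted sectors defines $Z$ whenever all $n_i\in\mathbb Z\tau+\mathbb Z$. We shall use three properties.

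**(i)** $Z$ is holomorphic in $\tau$ and $w$. There is an even bilinear form on $\Lambda$, the *level*, such that for $\lambda,\lambda'\in\Lambda$ and all elements of $SL(2,\mathbb Z)$,

$$\begin{aligned} Z(\tau,\xi+\lambda\tau+\lambda')&=q^{-\lambda^2/2}\,\mathrm e(-\lambda\cdot\xi)\,Z(\tau,\xi),\\ Z\Big(\frac{a\tau+b}{c\tau+d},\frac{\xi}{c\tau+d}\Big)&=(c\tau+d)^{-1}\,\mathrm e\Big(\frac{c\,\xi^2}{2(c\tau+d)}\Big)Z(\tau,\xi).\end{aligned}\tag{2.2}$$

**(ii)** Let $\alpha\in\Lambda_{\mathbb Q}$, and let all $n_i(\alpha)$ and $n_i(\xi)$ be integers. Then $Z(\tau,\xi+\alpha\tau)$ is a convergent sum of monomials $q^h\mathrm e(\ell(\xi))$, with $h\in\mathbb Q$ and $\ell\in\Lambda^*$. The coefficients are integers, and only finitely many terms have $h$ below any given bound.

**(iii)** For $p=2$ and $p=3$, the form $w^2/2$ does not vanish identically on any subspace of $L/pL$ of codimension at most $\min(\nu,3)+1$.

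Property (i) is the usual modular covariance, of weight $-1$. The level records the worldsheet anomaly of $\mathcal G$, and restricts to the Kac-Moody level on $L$. Property (ii) says that twisted partition functions count states.

Property (iii) asks that the gauge group not be too small. The maximal isotropic subspaces of the root lattices of $SU(5)$, $E_8$ and $E_8\times SU(2)$ have codimensions 3, 4 and 5, both mod 2 and mod 3. So at level one, $SU(5)$ suffices for a cyclic symmetry, $E_8$ for $\nu\le2$, and $E_8\times SU(2)$ for every $\nu$.

Let $\mathcal P$ be the ring of Laurent series in $q$ whose coefficients are finite integer combinations of the $\mathrm e(\ell)$, and write $\bar R(\xi)=R(-\xi)$. By (2.2), $Z$ is odd. It therefore agrees on $\mathcal G$ with some $F=R-\bar R$, where $R\in\mathcal P$. We call $F$ a *lift*. Choosing integer representatives for the discrete charges of the right-handed fermions gives one.

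In Taylor expansions we absorb $2\pi i$ into $\xi$. We write $F_d$ for the term of degree $d$, and $[\;\cdot\;]_0$ for the coefficient of $q^0$. The anomaly polynomial of a lift is [8]

$$I(F)=\tfrac12[F_3]_0+\tfrac12\rho(F)\,p_1,\qquad \rho(F)=-\tfrac1{24}[E_2F_1]_0 ,\tag{2.3}$$

where $E_2=1-24q-\dots$ is the Eisenstein series. A term $\mathrm e(\ell)$ in $R$ gives the Weyl fermion anomaly $I_\ell=\ell^3/6-\ell p_1/24$. A term $q^{-1}\mathrm e(\ell)$, together with its two descendants from $\eta^{-2}$, gives $2\ell^3/6+22\,\ell p_1/24$. This is the anomaly of a gravitino and a dilatino.

Following Ibáñez and Ross [14], we work modulo fermions which admit a $\mathcal G$-invariant mass. These are Majorana fermions of charge $n/2$ and pairs of charges $n/2\pm\mu$, with $n\in\mathcal N$ and $\mu\in\Lambda^*$. Their anomalies generate the group $\mathcal H$ spanned by

$$\tfrac12\,n\mu^2\qquad\text{and}\qquad I_{n/2}=\tfrac1{48}(n^3-np_1).\tag{2.4}$$

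Note that $\mathcal H$ contains $n\mu\mu'$ and $\frac12np_1$. Two lifts differ, at each order in $q$, by a combination of these massive representations. Hence $I(F)$ mod $\mathcal H$ is independent of the lift. Elements of $\mathcal H$ vanish when all $z_i=0$, and

$$\partial_{f_i}\partial_\lambda\partial_{\lambda'}\,\mathcal H\subset N_i\mathbb Z\qquad(\lambda,\lambda'\in L).\tag{2.5}$$

Our main result is the following. *If a function $Z$ satisfies* (i), (ii) *and* (iii), *then there is a $\rho\in\Lambda^*$ such that*

$$I(F)\equiv\rho\,X_4 \pmod{\mathcal H},\qquad X_4=\tfrac12(p_1-\xi^2).\tag{2.6}$$

The class $X_4$ is the source in the Bianchi identity for the $H$ field.

Universality follows at once. Let $G'$ be a simple gauge factor at level $\kappa$, commuting with $\mathcal G$, whose coroots lie in $L$. Its generators are traceless, so $\rho$ vanishes on its coroots. Apply (2.5) to two coroots with $\lambda\cdot\lambda'=-\kappa$, which exist unless $G'$ is $SU(2)$ or symplectic. Comparing also the coefficients of $z_ip_1$, we find

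$$A_{G'}\equiv-\kappa\,\rho(f_i),\qquad A_{\rm grav}\equiv-24\,\rho(f_i)\pmod{N_i},$$

in the normalization of (2.1).

In fact, (2.6) determines the complete anomaly in the sense of [15]. This is an exponentiated $\eta$-invariant on closed spin five-manifolds with a $\mathcal G$-bundle. Regard such a bundle as a bundle for the torus $\Lambda_{\mathbb R}/\Lambda$. It then extends over a spin six-manifold $W$, because $\Omega_5^{\rm Spin}(BU(1)^n)=0$. (Splitting $BU(1)^n$ stably into smash powers of $\mathbb{CP}^\infty$ reduces this to $\Omega_5^{\rm Spin}=\Omega_3^{{\rm Spin}^c}=\Omega_1^{{\rm Spin}^c}=0$.)

By the Atiyah–Patodi–Singer theorem the anomaly is $\mathrm e(\int_WI)$. Fermions which admit an invariant mass contribute trivially, so it equals $\mathrm e(\int_W\rho X_4)$. Since $\rho$ is integral, this is cancelled by the coupling $aX_4$ of an axion for which $e^{ia}$ has charge $\rho$, with the appropriate sign.

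## 3. From Discrete to Continuous Symmetries

We would like to extend $Z$ to all values of the $z_i$ and then use the argument of [8]. The extension will have poles. Their residues are the genera of orbifolds of the original theory, and we shall control them by induction.

The building block is

$$\theta(t)=\big(\mathrm e(t/2)-\mathrm e(-t/2)\big)\prod_{j\ge1}\frac{(1-q^j\mathrm e(t))(1-q^j\mathrm e(-t))}{(1-q^j)^2}.$$

It obeys (2.2) with level $t^2$, apart from a sign $(-1)^{\lambda+\lambda'}$ in the first line. Its Taylor series begins $t\,(1+E_2t^2/24+\dots)$.

We begin with three simplifications.

First, we may assume that (iii) holds at *every* prime. The function

$$\psi(t)=11\,\frac{\theta(5t)}{\theta(t)}-2\,\frac{\theta(3t)^3}{\theta(t)^3}$$

is entire and has integer coefficients. It has weight zero and level $24t^2$, and $\psi(0)=1$. Multiply $Z$ by $\psi(t_1)\cdots\psi(t_9)$, enlarging $L$ accordingly. For $p\ge5$ the new directions are nondegenerate mod $p$, so isotropic subspaces have codimension at least five. The original statement is recovered by setting $t_j=0$.

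Now a quadratic form over $\mathbb F_p$ is the orthogonal sum of $h$ hyperbolic planes and a form whose zeros make up a subspace of codimension at most two. It thus has an isotropic subspace of codimension at most $h+2$. By (iii), $L/pL$ contains at least $\min(\nu,3)$ hyperbolic planes for every $p$.

Second, we may assume that $\nu\le3$. Suppose $\nu>3$, and that (2.6) is known whenever at most three of the $z_i$ are nonzero. In each such case $\rho$ is unique mod $\mathcal N$. Indeed, its restriction to $L$ is fixed by setting $z=0$, and $\rho(f_i)$ mod $N_i$ is fixed by (2.5), since the products $\lambda\cdot\lambda'$ have no common factor. As $\mathcal NX_4\subset\mathcal H$, we can take all these $\rho$'s to be restrictions of a single one. The polynomial $I-\rho X_4$ is at most cubic in the $z_i$. By inclusion–exclusion it is an integer combination of its restrictions, and so it lies in $\mathcal H$.

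Third, we may assume that

$$\xi^2=2\sum_iz_is_i+w^2,\tag{3.1}$$

where the linear forms $s_i(w)$ are part of a basis of $L^*$. Physically, we combine the discrete generators with gauge transformations so that they satisfy level matching.

To arrange this, let $M=\prod N_i$. By Hensel's lemma and the Chinese remainder theorem, the hyperbolic planes lift to $\nu$ orthogonal hyperbolic pairs $\alpha_i,\beta_i$ in $L/ML$. Add vectors of $L$ to the $f_i$ to make them orthogonal to these pairs mod $M$. Then replace

$$f_i\ \to\ f_i+\alpha_i-\tfrac12f_i^2\,\beta_i-\sum_{j<i}(f_i\cdot f_j)\,\beta_j .$$

Now $\xi^2/2$ vanishes mod $M$ on the span of the $f_i$, and $f_i\cdot\beta_j\equiv\delta_{ij}$. Since $L$ has rank greater than $\nu$, we can choose forms $s_i(w)\equiv f_i\cdot w$ mod $M$ which extend to a basis of $L^*$.

The two sides of (3.1) then differ by $2\sum n_i\mu_i$, with $\mu_i\in\Lambda^*$. On the locus $n_i=a_i\tau+b_i$, the function $\mathrm e(\sum a_i\mu_i(\xi))$ has weight zero and level $-2\sum n_i\mu_i$, as one checks on translations and on the generators of $SL(2,\mathbb Z)$. Multiplying $Z$ by it gives (3.1). This preserves (ii), does not change $Z$ on $\mathcal G$, and changes $\rho X_4$ only by an element of $\mathcal H$.

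We can now construct the extension. From here on we use the $z_i$, the $s_i$ and the rest of a basis of $L^*$ as coordinates. We also set

$$Q=\tfrac12\Big(\xi^2+\sum_in_i^2\Big),$$

which has integer coefficients. We shall interpolate with the classical Kronecker function [16],

$$\begin{aligned}K(t,s)&=\frac{\theta(t+s)}{\theta(t)\theta(s)}\\&=\frac1{\mathrm e(s)-1}+\frac1{1-\mathrm e(-t)}-\sum_{j,j'\ge1}q^{jj'}\big(\mathrm e(jt+j's)-\mathrm e(-jt-j's)\big).\end{aligned}\tag{3.2}$$

It has weight one and level $2ts$. The expansion holds for $|\mathrm{Im}\,t|,|\mathrm{Im}\,s|<\mathrm{Im}\,\tau$.

For $J\subset\{1,\dots,\nu\}$, let $\Lambda_J$ be the sublattice on which $z_i=s_i=0$ for $i\in J$. On its complexification define

$$\Phi^J=\sum_{u}Z(u,w)\,\prod_{i=1}^\nu\frac{(-1)^{a_i+b_i+a_ib_i}}{N_i}\,\prod_{i\notin J}\theta(n_i)\,K(z_i-u_i,s_i).\tag{3.3}$$

The sum runs over $u_i=(a_i\tau+b_i)/N_i$ with $0\le a_i,b_i<N_i$, and $Z(u,w)$ is the value of $Z$ at $z_i=u_i$. We need three facts about these functions.

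*The function $\Phi^\emptyset$ agrees with $Z$ on $\mathcal G$.* As $z_i\to b/N_i$, the product $\theta(n_i)K(z_i-u_i,s_i)$ tends to $(-1)^bN_i$ if $u_i=b/N_i$, and to zero otherwise.

*The function $\Phi^J$ obeys the modular law in* (2.2) *with level $2Q$.* Under $u_i\to u_i+\tau$, the factor $\mathrm e(-s_i)$ from $Z$ cancels against that from $K$, or equals one if $i\in J$. The sign is periodic because $N_i$ is even, and it is modular invariant. So the sum is over torsion points of the elliptic curve, which $SL(2,\mathbb Z)$ permutes. The weights of $\theta$ and $K$ cancel, and the levels combine as $2u_is_i+2(z_i-u_i)s_i+n_i^2$. The poles of $K$ in $z_i$ are cancelled by $\theta(n_i)$.

*The function $\Phi^J$ is integral, apart from simple poles in the $s_i$.* More precisely,

$$\Phi^J\prod_{i\notin J}(\mathrm e(s_i)-1)\in\mathcal P,\qquad (\mathrm e(s_i)-1)\,\Phi^J\Big|_{s_i=0}=\theta(n_i)\,\Phi^{J\cup\{i\}}\quad(i\notin J).\tag{3.4}$$

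The second equation is clear from (3.2). For the first, put $t=z_i-u_i$. If $a_i>0$, then $1/(1-\mathrm e(-t))$ is a geometric series in $q^{a_i/N_i}$. If $a_i=0$, it equals

$$\frac{1}{1-\mathrm e(-n_i)}\sum_{j=0}^{N_i-1}\mathrm e(-jt),$$

and the denominator cancels against $\theta(n_i)$. By (ii), once the poles in $s$ are cleared, each term of (3.3) is $\prod N_i^{-1}$ times a series with integer coefficients. In this series $b_i$ enters only through powers of $\mathrm e(b_i/N_i)$. Averaging over $b_i$ either keeps a monomial or removes it. Finally, invariance under $\tau\to\tau+1$ makes the surviving powers of $q$ integral.

Let us separate off the poles. For a set $S$ of indices, write $s_S=\sum_{i\in S}s_i$ and

$$Y(S,R)=\big(\mathrm e(s_S)R-\bar R\big)\prod_{i\in S}\frac{\theta(n_i)}{\mathrm e(s_i)-1}.$$

This is an odd function of $\xi$. We claim that there are $R^J\in\mathcal P$, vanishing at $\xi=0$ and independent of $z_i,s_i$ for $i\in J$, such that

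$$\Phi^J=F^J+\sum_{S\ne\emptyset,\ S\cap J=\emptyset}Y(S,R^{J\cup S}),\qquad F^J=R^J-\bar R^J .\tag{3.5}$$

Suppose this is known for all sets strictly containing $J$. By (3.4), the sum over $S$ has the same residue as $\Phi^J$ at each $\mathrm e(s_i)=1$. Their difference is therefore an odd element of $\mathcal P$, and can be written as $R^J-\bar R^J$. Adding a series in $q$ alone to $R^J$ makes it vanish at $\xi=0$. This proves the claim. Since $\theta(n_i)$ vanishes on $\mathcal G$, the function $F^\emptyset$ is a lift of $Z$.

The failure of (2.3) to factorize is measured by

$$C(F)=\tfrac12[F_3]_0+\rho(F)\,Q,\qquad I(F)=C(F)+\rho(F)\big(\tfrac12p_1-Q\big).\tag{3.6}$$

When working on $\Lambda_J$ we use the restriction of $Q$. The definition of $C$ also applies to $\Phi^J$ and to $Y$, whose expansions in homogeneous rational functions begin in degree one.

Here we use the argument of [8]. Multiplication by $\exp(-E_2Q/12)$ removes the exponential factor from the modular law. So $\Phi^J_3-\frac1{12}E_2Q\,\Phi_1^J$ is modular of weight two, with a pole at most at the cusp. Its constant term is the only residue of a differential on the modular curve, and must vanish. Thus

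$$C(\Phi^J)=0.\tag{3.7}$$

To pass from (3.7) to a congruence, we need an arithmetic observation. For $F=R-\bar R$ on $\Lambda_J$, let $\Sigma_d=\sum\ell^d$, summed with multiplicity over the $q^0$ terms of $R$.

*If $C(F)$ has integer coefficients, then $\rho(F)$ is integral, and $\frac12\Sigma_2$ is an integer combination of squares of integral linear forms.*

To see this, put $\sigma=12\rho(F)$. Since $E_2\equiv1$ mod 24, $\sigma$ is integral, and

$$\Sigma_1\equiv-\sigma\pmod{24},\qquad 2\Sigma_3+\sigma Q\equiv0\pmod{12}$$

as polynomials. By (iii), $Q$ does not vanish on any hyperplane of $\Lambda_J/p\Lambda_J$, since such a hyperplane would meet $L/pL$ in codimension at most $\nu+1$.

Modulo 3 we have $\Sigma_3\equiv\Sigma_1^3$, so that $\sigma(Q+\sigma^2)\equiv0$. As $Q\not\equiv-\sigma^2$, it follows that 3 divides $\sigma$.

Modulo 2 we have $\sigma Q\equiv0$, so $\sigma=2\sigma'$ and $\Sigma_3\equiv\sigma'Q$. As a function on $\Lambda_J/2\Lambda_J$, $\Sigma_3$ equals $\Sigma_1$, which is zero. Hence $Q=0$ wherever $\sigma'=1$. Suppose there were a $v_0$ with $\sigma'(v_0)=1$. For $v\in\ker\sigma'$, the equation $Q(v_0+v)=0$ would give $Q(v)=v_0\cdot v$. Then $Q$ would vanish on all of $v_0^\perp$, which is impossible. So 4 divides $\sigma$, and $\rho(F)$ is integral.

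It follows that $\Sigma_3$ has even coefficients. In components, $\sum\ell_i^2\ell_j$ is even for all $i,j$, and hence so is $\sum\ell_i\ell_j$. Thus $\frac12\Sigma_2$ is given by a symmetric integer matrix, and is a combination of squares as asserted.

We can now show, by downward induction on $J$, that *$C(F^J)$ is an integer combination of terms $\frac12n_i\mu^2$*. Such terms have integer coefficients, because $N_i$ is even. So in the inductive step the observation applies to each $F^{J\cup S}$ in (3.5). Taking $\Sigma_d$ and $\rho$ to refer to $R=R^{J\cup S}$, and using $R(0)=0$, a Taylor expansion gives

$$C\big(Y(S,R)\big)=\prod_{i\in S}\frac{n_i}{s_i}\left[\frac{\Sigma_3}6+\frac{s_S\Sigma_2}4+\frac{3s_S^2-\sum_{i\in S}s_i^2}{24}\,\Sigma_1+\rho\Big(Q-\tfrac12\sum_{i\in S}n_i^2\Big)\right].\tag{3.8}$$

By (3.5) and (3.7), $C(F^J)$ is minus the sum of these expressions. It is a polynomial, so we may discard all monomials containing a negative power of some $s_i$.

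The $\Sigma_d$ do not involve $s_i$ for $i\in S$. The first term of (3.8) therefore drops out. The second survives only for $S=\{i\}$, when it gives $\frac12n_i\cdot\frac12\Sigma_2$, which has the required form. The last two terms in the bracket have integer coefficients, since $\rho$ is integral, 12 divides $\Sigma_1$, and $3s_S^2-\sum s_i^2$ is even. They contribute terms $n_i\mu\mu'$, which also have the required form. This completes the induction.

In particular, $C(F^\emptyset)\in\mathcal H$, and $\rho(F^\emptyset)$ is integral by the observation. Since $\frac12\rho\, n_i^2\in\mathcal H$, equation (3.6) now gives (2.6).

## 4. Landau-Ginzburg Orbifolds Again

The models of [2,3] have chiral multiplets of left-moving charge $\omega_i/m$ and Fermi multiplets of charge $-d_A/m$. The latter couple to polynomials of degree $d_A$, whose only common zero is the origin. There are $r-3$ more Fermi multiplets than chiral multiplets, and

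$$\sum d_A^2-\sum\omega_i^2=rm^2,\qquad\sum d_A-\sum\omega_i=rm.\tag{4.1}$$

The (2,2) theories have $r=3$ and $d_i=m-\omega_i$. We must check (i)–(iii). This can be done directly from the free-field formula for the genus [17], with no assumption about the infrared fixed point.

Let $y$ be conjugate to $q_L$, and let $v_j$ be chemical potentials for the $8-r$ complex gauge fermions. Put $\zeta=(y,v)$ and $\zeta^2=ry^2+v^2$. Before orbifolding, and omitting the hidden theta function $\Theta_{E_8}$, the genus is

$$\Psi(\zeta)=\frac{\prod_A\theta(d_Ay/m)}{\prod_i\theta(\omega_iy/m)}\prod_{j=1}^{8-r}\theta(v_j).$$

It has weight $-5$ and level $\zeta^2$.

The function $\Psi$ is entire. To see this, fix an integer $h\geq 1$ and set to zero all fields except those with $h\mid\omega_i$. Only polynomials with $h\mid d_A$ can survive. Since their common zero is isolated, they are at least as numerous as the remaining fields. So wherever $y/m$ is a torsion point of order $h$, the numerator vanishes to at least the order of the denominator.

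The orbifold, including the left-moving GSO projection, is by the shift $\delta=(\frac12,\dots,\frac12)$, with $\delta^2=2$. Its sectors are

$$\Psi_{k,l}(\zeta)=q^{k^2}\mathrm e(k\,\delta\cdot\zeta)\,\Psi\big(\zeta+(k\tau+l)\delta\big).$$

By (4.1), these depend only on $k,l$ mod $2m$. The quantum $\mathbb Z_{2m}$ acts on sector $k$ by $\mathrm e(k/2m)$. At the value $z_0=(a\tau+b)/2m$ of its chemical potential, we have, up to the overall sign convention for chirality,

$$Z=\Theta_{E_8}(\zeta')\;\mathrm e\Big(-\frac{ay}m\Big)\,\frac1{2m}\sum_{k,l}\mathrm e\Big(\frac{kb-la}{2m}\Big)\Psi_{k,l}(\zeta).\tag{4.2}$$

The vector $\delta$ and the roots of $SO(16-2r)$ generate the root lattice of $G$. We take $L$ to be the root lattice of $G\times E_8$, so that (iii) holds.

The generators of $SL(2,\mathbb Z)$ send $\Psi_{k,l}$ to $\Psi_{k,l+k}$ and $\Psi_{l,-k}$ without extra phases, and the pairing $kb-la$ is invariant. As in §3, the factor $\mathrm e(-ay/m)$ has level $4z_0y$. Translation of $\zeta$ by $\delta\tau$ or $\delta$ shifts $k$ or $l$ by one. The roots of $SO(16-2r)$ have integer product with $\delta$, and so act on each $\Psi_{k,l}$ as on $\Psi$. These rules give (i), with

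$$\xi^2=\zeta^2+\zeta'^2+4z_0y.$$

The last term is the known mixed worldsheet anomaly of a quantum symmetry; see [12].

For (ii), expand the product formula for $\Psi(\zeta+\beta\tau)$ with $\beta$ rational. Each coefficient is an integer Laurent polynomial divided by factors $1-\mathrm e(\omega_iy/m)$. Since $\Psi$ is entire, the division is exact. The sum over $l$ in (4.2) is a projection on monomials, so the coefficients remain integral. Periodicity places the surviving charges in $\Lambda^*$.

To pass to $S_Q$, substitute $z_0=rz$ and $y\to y-2z$. This restricts $\Lambda$ to a sublattice, with $N=2mr$ and

$$\xi^2=\zeta^2+\zeta'^2-4rz^2 .\tag{4.3}$$

There is now no mixed term. Hence $Z$ is a combination of level-one theta functions of $G\times E_8$, and is Weyl invariant. We choose a lift which gives each multiplet a single charge $x$. The $z$-dependent part of the anomaly polynomial is then

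$$\tfrac16A_4z^3+\tfrac12z\,(A_1\zeta^2+A_2\zeta'^2)-\tfrac1{48}A_3\,zp_1 .\tag{4.4}$$

For the usual supergravity multiplet, the coefficients are those of (2.1).

Let us compare this with (2.6). As in §2, $\rho=\rho_0z$ with $A_1\equiv A_2\equiv-\rho_0$ mod $N$, and we may take $\rho_0=-A_2$. By (2.4), the coefficients of $zp_1$ and $z^3$ give

$$A_3=24A_2+tN,\qquad A_4\equiv-12rA_2+\tfrac18tN^3\pmod{3N}$$

for some integer $t$. Therefore *every Landau-Ginzburg orbifold of this type satisfies*

$$\begin{aligned}A_1-A_2&\equiv0&&\pmod{2mr},\\ A_3-24A_2&\equiv0&&\pmod{2mr},\\ A_4+12rA_2&\equiv\tfrac12(mr)^2(A_3-24A_2)&&\pmod{6mr}.\end{aligned}\tag{4.5}$$

The first two lines are (1.1). The third is a further constraint on the sectors in which massless states can occur.

Table 1 illustrates (4.5) for three models discussed in [2]. The last two rows come from expanding (4.2) by hand to order $q^0$.

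| Model | $m$ | **27**s at $x=1$ | $x$ of $\overline{\mathbf{27}}$s | Singlets at $x=3,9,15$ | $A_1$ | $A_3$ | $A_4$ |
|---|---|---|---|---|---|---|---|
| $\mathbb P^4$ | 5 | 101 | 11 | 301, 25, 0 | 600 | 6480 | 56160 |
| $W\mathbb P^4_{1,1,1,1,3}$ | 7 | 122 | 11, 17 | 366, 33, 13 | 828 | 9456 | 240840 |
| $W\mathbb P^4_{1,1,1,1,4}$ | 8 | 149 | 17 | 449, 35, 16 | 924 | 10944 | 219456 |

**Table 1:** Net numbers of right-handed matter fermions, and the resulting anomalies. In each case $A_2=-180$.

For $m=7$ we recover the residues $A_1\equiv30$ and $A_3\equiv6$ mod 42 found in [2]. In this model $A_4\equiv5$ mod 7, while $A_4+12rA_2=1860\cdot126$. So the cubic anomaly is nonzero, and it is cancelled through the last term of (4.3).

The same method reaches the massive states. In [2], $A_1$ was identified as the first coefficient of a $q$-series defined mod $2mr$,

$$\mathcal F(q)=\sum_k\mathrm{Tr}_R\Big(\frac{q_L^2}{2r}\,x\,(-1)^{F_R}q^{L_0-c/24}\Big).$$

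The trace omits the hidden $E_8$, so that $c=14$. Assume that the polar part of $Z$ is that of the usual single gravitino, $q^{-1}(\mathrm e(-rz)-\mathrm e(rz))$. The trace of $q_L^3$ is then $\eta^{10}$ times a holomorphic modular form of weight $-2$, and vanishes. One may therefore replace $x$ by $rk$, as in [2]. We claim that *$\mathcal F$ is universal:*

$$\mathcal F(q)\equiv-60\,r\;\eta^{-14}\sum_{n\ge1}n\,\sigma_7(n)\,q^n\pmod{2mr},\tag{4.6}$$

where $\sigma_7(n)=\sum_{d|n}d^7$.

To prove this, put $U=\eta^{-10}\mathcal F$. Let $V=-2rq^{-1}+\dots$ be the same series without the factor $q_L^2/2r$, and write $D=q\,d/dq$. The function $j(\tau)^nZ$ satisfies (i)–(iii) for every $n\ge0$. Its coefficients (4.4) are

$$A_1=[j^nE_4U]_0,\qquad A_2=\tfrac18[j^nV\,DE_4]_0,\qquad A_3=[j^nE_2E_4V]_0 .$$

Using $E_2E_4-3DE_4=E_6$ and $[j^nDj]_0=0$, the first two lines of (4.5) become

$$\big[j^n\big(E_4U-\tfrac18V\,DE_4\big)\big]_0\equiv0,\qquad\big[j^n\big(E_6V-2r\,Dj\big)\big]_0\equiv0 .$$

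Both expressions in parentheses are integer power series with no pole. Taking $n=0,1,2,\dots$ in turn shows that they vanish mod $2mr$. Since $Dj=-E_4^2E_6/\eta^{24}$, we obtain

$$V\equiv-2r\,\frac{E_4^2}{\eta^{24}},\qquad U\equiv-\frac r8\,\frac{D(E_4^2)}{\eta^{24}} .$$

Now $E_4^2=1+480\sum\sigma_7(n)q^n$, and (4.6) follows.

Finally, consider $Y_{W4;10}$. Its data [3] are $r=4$, $m=11$, $\omega_i=(1,1,1,2,5)$ and $d_A=(10,10,10,10,10,4)$. These obey (4.1), so (4.5) holds, contrary to what was reported in [2].

Because of this disagreement, we check the gauge anomaly directly. Expanding the even sectors of (4.2) gives the following net right-handed multiplets, with $x$ as a subscript:

$$\mathbf{45}_{-4}\ \oplus\ 164\times\mathbf{16}_{2}\ \oplus\ \mathbf{16}_{-14}\ \oplus\ \overline{\mathbf{16}}_{22}\ \oplus\ \mathbf{10}_{32}.$$

The number 164 comes from $k=0$. It is the coefficient of $t^{11}$ in $(1+t^2)(1+t^5)(1-t^{10})^4/(1-t)^3$. The last three multiplets come from $k=-4,6,8$, and the contributions from $k=\pm10$ cancel within each sector. Thus

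$$A_1=16\cdot(-4)+4\,(328-14+22)+2\cdot32=1344,\qquad A_2=-240,$$

and $A_1-A_2=18\cdot88$. The genus does not depend on the defining polynomials, so the cancellation also holds at the $E_6$-symmetric point. The peculiar gaugino spectrum found in [3] remains a difficulty for this model, but the anomaly of its quantum symmetry does not exclude it.

## 5. Discussion

The cancellations found in [2] follow from the worldsheet conditions (4.1) and the isolated zero of the superpotential. They are therefore useful checks on a computed spectrum, but they cannot distinguish good Landau-Ginzburg theories from bad ones.

Our result includes the cubic anomalies and the mixed anomalies with $U(1)$ factors. It was stressed in [4,7] that such conditions cannot be imposed using the light spectrum alone. There is no conflict, because (2.6) uses two pieces of worldsheet information: the level, and the charge lattice of *all* the states.

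Some condition like (iii) is needed for a statement about functions. For $\mathbb Z_3\times SU(2)\times SU(2)$, consider

$$Z=-6\Big(\frac{\theta'(z)}{2\pi i\,\theta(z)}+\frac a3\Big)\,\theta(w_1+w_2)\,\theta(w_1-w_2),\qquad z=\frac{a\tau+b}3,$$

with $Z=0$ when $z\in\mathbb Z\tau+\mathbb Z$. The first factor is an Eisenstein series of weight one, whose expansion at $a=0$ begins $\mathrm e(z)-\mathrm e(-z)$. This function satisfies (i) and (ii), with both $SU(2)$s at level one. It describes a doublet of the first $SU(2)$ with charge $1$ and a doublet of the second with charge $-1$. The two anomalies differ mod 3. Condition (iii) only just fails at $p=3$, since $w_1^2+w_2^2$ vanishes only in codimension two. We do not claim that this function comes from a string vacuum.

Our result is unconditional, but its scope is narrower than that of [9]. We have treated four dimensions, spin manifolds, and abelian groups whose worldsheet anomaly is described by a level. For a non-abelian finite group, (2.6) controls those backgrounds whose structure group reduces to such a subgroup. The remaining backgrounds are not covered. Neither are the mod 2 anomalies of pseudoreal representations, which the elliptic genus does not see.

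## References

[1] C. Vafa, "Quantum Symmetries of String Vacua," *Mod. Phys. Lett.* **A4** (1989) 1615.

[2] J. Distler and S. Kachru, "Quantum Symmetries and Stringy Instantons," hep-th/9406091.

[3] J. Distler and S. Kachru, "(0,2) Landau-Ginzburg Theory," *Nucl. Phys.* **B413** (1994) 213, hep-th/9309110.

[4] T. Banks and M. Dine, "Note on Discrete Gauge Anomalies," *Phys. Rev.* **D45** (1992) 1424, hep-th/9109045.

[5] M. Dine, R. G. Leigh and D. A. MacIntire, "Discrete Gauge Anomalies in String Theory," hep-th/9307152.

[6] T. Araki et al., "(Non-)Abelian Discrete Anomalies," arXiv:0805.0207; N. G. Cabo Bizet et al., "Discrete R-symmetries and Anomaly Universality in Heterotic Orbifolds," arXiv:1308.5669.

[7] M. Dine and A. Monteux, "Discrete R Symmetries and Anomalies," arXiv:1212.4371.

[8] A. N. Schellekens and N. P. Warner, "Anomalies, Characters and Strings," *Nucl. Phys.* **B287** (1987) 317; W. Lerche, B. E. W. Nilsson, A. N. Schellekens and N. P. Warner, "Anomaly Cancelling Terms from the Elliptic Genus," *Nucl. Phys.* **B299** (1988) 91.

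[9] Y. Tachikawa and M. Yamashita, "Topological Modular Forms and the Absence of All Heterotic Global Anomalies," *Commun. Math. Phys.* **402** (2023) 1585, arXiv:2108.13542.

[10] K. Yonekura, "Heterotic Global Anomalies and Torsion Witten Index," *JHEP* **10** (2022) 114, arXiv:2207.13858.

[11] H. Wada and K. Yonekura, "The Tertiary Invariant and Discrete Green–Schwarz Couplings in Heterotic String Theory," arXiv:2611.11731.

[12] H. Ooguri and M. Yamashita, "Dual Symmetries in Equivariant TMF and the Symmetries of Gepner Models," arXiv:2612.42609.

[13] S. Kachru and E. Witten, "Computing the Complete Massless Spectrum of a Landau-Ginzburg Orbifold," *Nucl. Phys.* **B407** (1993) 637, hep-th/9307038.

[14] L. E. Ibáñez and G. G. Ross, "Discrete Gauge Symmetry Anomalies," *Phys. Lett.* **B260** (1991) 291.

[15] X. Dai and D. S. Freed, "η-Invariants and Determinant Lines," hep-th/9405012; I. García-Etxebarria and M. Montero, "Dai-Freed Anomalies in Particle Physics," arXiv:1808.00009; C.-T. Hsieh, "Discrete Gauge Anomalies Revisited," arXiv:1808.02881.

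[16] D. Zagier, "Periods of Modular Forms and Jacobi Theta Functions," *Invent. Math.* **104** (1991) 449, §3.

[17] E. Witten, "On the Landau-Ginzburg Description of N=2 Minimal Models," hep-th/9304026; T. Kawai and K. Mohri, "Geometry of (0,2) Landau-Ginzburg Orbifolds," hep-th/9402148.
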